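# Exact hexagonal ground states of light in media with competing nonlocal nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider light in a medium that combines a nonlocal focusing, a nonlocal defocusing and a local defocusing nonlinearity. Hexagonal ground states of this model have so far been found by simulation. For nonlocal responses of nearly equal strength, we prove that the ground state is an exactly periodic hexagonal crystal of filaments. It has lower energy density than any other field of the same mean intensity, in periodic boxes of every size and shape. The crystal persists to arbitrarily high intensity, and it extends down to the threshold for collapse into a single soliton. We determine this threshold exactly and derive an explicit law for the lattice constant.

---

A beam of light can break up into a regular array of filaments without any cavity or mirror if the medium focuses at short distances and defocuses at long ones. Maucher, Pohl, Skupin and Krolikowski [1] proposed such a medium and found hexagonal ground states numerically. With a Gaussian ansatz, they also bounded from below the local defocusing that prevents contraction into one soliton. Equations of the same type have long served as models of supersolids [2,3]. Simulations, however, cannot exclude that an arrangement with a larger cell or with defects has lower energy.

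Rigorous results for such equations stop short of periodicity. Aftalion, Blanc and Jerrard related the strong-coupling limit of a soft-core model to sphere packing [4]. Lewin and Nam proved that the uniform state loses its minimality at high density, and they left periodicity as an open problem [5]. More is known for point particles. Theil proved planar crystallization for a class of short-range potentials [6]. The universal optimality of the triangular lattice, conjectured by Cohn and Kumar [7], was recently established in [8], with uniqueness in [9]. Building on results for point charges [10], Muratov obtained exact droplet lattices in a liquid drop model, for a number of droplets that is fixed or grows sufficiently slowly as the volume fraction vanishes [11].

Here we prove that the model of [1] has exactly hexagonal ground states, with no restriction on the number of filaments. Their shape, power and spacing all result from the minimization.

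Without absorption or guiding, the envelope obeys $i\partial_z\psi=-\Delta_\perp\psi-(R*|\psi|^2)\psi$, where

$$R=-\beta\delta-w,\qquad w(r)=K_0(r)-\alpha K_0(r/\sigma),\qquad 0<\sigma<1. \tag{1}$$

A ground state on a flat torus $T$ minimizes the Hamiltonian density

$$H=\frac1{|T|}\int_T\Big[|\nabla\psi|^2+\frac\beta2|\psi|^4+\frac12|\psi|^2\,(w*|\psi|^2)\Big] \tag{2}$$

at fixed mean intensity $\mathcal I$. We fix $\sigma$ and write $\epsilon=\alpha-1>0$ and $L=\ln(1/\sigma)$.

We first locate the collapse. The relevant condition is thermodynamic stability [12], which holds for $\beta\ge\beta_{\rm cr}$, where

$$\beta_{\rm cr}=\sup_{\rho\ge0}\frac{-\int\rho\,(w*\rho)}{\int\rho^2}. \tag{3}$$

In that case $H\ge0$. For $\beta<\beta_{\rm cr}$, placing all the power in one suitable bump sends $H$ to $-\infty$ as the torus grows. Let $p<q$ denote the positive zeros of

$$\tilde R(k)=\frac{2\pi\alpha\sigma^2}{1+\sigma^2k^2}-\frac{2\pi}{1+k^2}-\beta .$$

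**Result 1.** *For sufficiently small $\epsilon$, the supremum (3) is attained by a multiple of*

$$\rho(r)=\frac{J_0(pr)}{J_0(pr_c)}-\frac{J_0(qr)}{J_0(qr_c)}\quad(r<r_c),\qquad \rho=0\quad(r\ge r_c). \tag{4}$$

*The threshold $\beta_{\rm cr}$ is the largest $\beta$ for which the two equations*

$$\frac{\lambda\frac{K_1(\lambda r_c)}{K_0(\lambda r_c)}-p\frac{J_1(pr_c)}{J_0(pr_c)}}{\lambda^2+p^2}=\frac{\lambda\frac{K_1(\lambda r_c)}{K_0(\lambda r_c)}-q\frac{J_1(qr_c)}{J_0(qr_c)}}{\lambda^2+q^2},\qquad\lambda=1,\ \frac1\sigma, \tag{5}$$

*have a solution $r_c$ for which (4) does not change sign. As $\epsilon\to0$,*

$$\beta_{\rm cr}=[1+o(1)]\,\frac{8\pi e^{-2\gamma_e}}{j_0^2}\,\epsilon\,\sigma^{2\alpha/\epsilon}. \tag{6}$$

Here $\gamma_e$ is Euler's constant and $j_0$ is the first zero of $J_0$. In this limit the Gaussian estimate of [1] is too small by the factor $j_0^2e^{\gamma_e-1}/4\approx0.95$.

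To describe the ordered phase, we split $w=v-\epsilon K_0(r/\sigma)$, where

$$v(r)=K_0(r)-K_0(r/\sigma)=\int_0^\infty e^{-tr^2}\,\frac{e^{-1/4t}-e^{-1/4\sigma^2t}}{2t}\,dt . \tag{7}$$

Thus $v$ is a positive mixture of Gaussians, with $v(0)=L$. The weak logarithmic attraction binds filaments of width $a$ and lowers their self-interaction by $s$, where

$$a=\sqrt{\frac{\beta+\mathcal I^{-1}}{\epsilon}},\qquad s=\frac\epsilon2\ln\frac1{\beta+\mathcal I^{-1}}. \tag{8}$$

**Result 2.** *Fix $0<b<L/2$. There is an $\epsilon_0(\sigma,b)>0$ such that the following holds whenever*

$$0<\epsilon<\epsilon_0,\qquad\beta\ge\beta_{\rm cr},\qquad b\le s\le L-b. \tag{9}$$

*There are a triangular lattice $\Lambda$ and a positive stationary profile $\psi_\#$ of mean intensity $\mathcal I$, with one filament per site and all the symmetries of $\Lambda$. Every field $\psi$ of mean intensity $\mathcal I$, on any flat torus, satisfies*

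$$H[\psi]\ge H[\psi_\#].$$

*Equality holds only if $\psi=\psi_\#$ up to a rigid motion and a constant phase. As $\epsilon\to0$, the lattice constant approaches the unique $d$ for which*

$$-\sum_{\ell\in\Lambda\setminus0}\Big[v(|\ell|)+\tfrac12|\ell|\,v'(|\ell|)\Big]=L-s, \tag{10}$$

*and $H[\psi_\#]/\mathcal I^2$ approaches $-\frac{\sqrt3}{8}d^2\sum_{\ell\neq0}|\ell|\,v'(|\ell|)$.*

By Eq. (6), the whole region $\beta_{\rm cr}\le\beta\le1$, $\mathcal I\ge1$ corresponds to $0\le s\le L$, up to $o(1)$. On this logarithmic scale, condition (9) omits only two margins of arbitrarily small width $b$. It allows $\mathcal I\to\infty$ at fixed $\beta$ in the interior of the range, and it allows $\beta=\beta_{\rm cr}$ over a wide range of intensities.

The proofs are given in the Supplement. Narrow filaments act as points of variable power that interact through $v$. The Fourier bounds of [8] then single out equal powers on a triangular lattice. We show that each defect costs a fixed energy and that small distortions cost a quadratic one. The finite width of the filaments and the light between them change these costs only by a small fraction, however large the system is.

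To summarize, the hexagonal order reported in [1] is exact on an open set of parameters, and that set reaches the collapse threshold given by Eq. (5). Our value of $\epsilon_0$ comes from compactness and is not explicit, so we make no claim at the simulated point $\alpha=1.4$, $\sigma=0.7$. The melting line and the formation of the crystal during propagation also lie outside these results.

---

# Supplemental Material

Positive constants $c,C$ are independent of $\epsilon$, $\beta$, $\mathcal I$ and the torus. The symbol $o(1)$ refers to $\epsilon\to0$. Pair sums on a torus include all periodic images. We call $\int\rho$ the mass of $\rho$, and write

$$\langle f,g\rangle_w=\int f\,(w*g),\qquad Q(\rho)=\beta\|\rho\|_2^2+\langle\rho,\rho\rangle_w.$$

## I. Collapse threshold

With $r_0=2e^{-\gamma_e}\sigma^{\alpha/\epsilon}$, the expansion of $K_0$ gives

$$w(r)=\epsilon\ln(r/r_0)+O\big(r^2\ln(2/r)\big)\qquad(r\le1), \tag{S1}$$

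and this formula may be differentiated. We also have $K_0(r/\sigma)\le e^{-(1/\sigma-1)r}K_0(r)$, and $v\ge c$ on $[0,1]$. Together these show that $w>0$ for $r\ge2r_0$. The negative part satisfies $\|w_-\|_1\le C\epsilon r_0^2$ and $\|w_-\|_2\le C\epsilon r_0$.

Suppose $\rho\ge0$ is maximal at the origin. Put $Z=\epsilon r_0^2\rho(0)$ and let $M$ be the mass in $|x|<2r_0$. Then

$$w_-*\rho\le CZ,\qquad w_-*\rho(0)\le C\sqrt{\epsilon ZM}. \tag{S2}$$

Restrict the supremum (3) to densities in a disc $D$ of radius at least one, and call it $\beta_D$. The indicator of a disc of radius $r_0/4$ gives $\beta_D\ge c\epsilon r_0^2$. Convolution with $w$ is compact on $L^2(D)$, so a maximizer exists. It solves $\beta_D\rho=(-w*\rho)_+$ in $D$.

Move the origin to its maximum. Equation (S2) yields $M\ge cZ/\epsilon$. On the annulus $Kr_0\le|x|\le(K+2)r_0$ we therefore have

$$w*\rho\ge[c\ln(K-2)-C]\,Z>0$$

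for a large fixed $K$. Hence $\rho$ vanishes there.

At $\beta=\beta_D$, the parts of $\rho$ inside and outside the annulus each have $Q\ge0$. Their interaction is positive unless the outer part vanishes. Since $Q(\rho)=0$, it does vanish.

The kernel $w$ increases on $(0,2Kr_0]$. By the Riesz inequality [13], the symmetric decreasing rearrangement of $\rho$ is also a maximizer. It follows that $\beta_D$ is independent of $D$ and equals $\beta_{\rm cr}$. The rearranged maximizer is supported in a disc of radius $r_c\le Kr_0$ and vanishes at its edge.

Because $Q(\rho)=0$, the function $\tilde R$ is positive somewhere. It is negative at zero and at infinity, so it has two positive zeros. Since $\beta_{\rm cr}\le\|w_-\|_1\ll\epsilon^2$, the smaller zero is $O(\epsilon^{-1/2})$, and $J_0(pr_c)\ne0$.

Apply $(1-\Delta)(\sigma^{-2}-\Delta)$ to $\beta\rho+w*\rho=0$ inside the disc. This gives $(\Delta+p^2)(\Delta+q^2)\rho=0$, so $\rho$ is a combination of $J_0(pr)$ and $J_0(qr)$. For $r<r_c$, the convolution of $K_0(\lambda r)$ with $J_0(kr)\mathbf 1_{r<r_c}$ is

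$$\frac{2\pi}{\lambda^2+k^2}\Big\{J_0(kr)-r_cI_0(\lambda r)\big[\lambda K_1(\lambda r_c)J_0(kr_c)-kK_0(\lambda r_c)J_1(kr_c)\big]\Big\}.$$

The integral equation therefore holds exactly when the coefficients of $I_0(r)$ and $I_0(r/\sigma)$ both cancel. Together with $\rho(r_c)=0$, this excludes $J_0(qr_c)=0$ and gives Eqs. (4) and (5). Conversely, any solution of one sign has $Q=0$, so its $\beta$ is at most $\beta_{\rm cr}$.

Finally, $w(r_0y)/\epsilon-\ln y\to0$ uniformly for $y\le2K$. Hence $\beta_{\rm cr}/\epsilon r_0^2$ tends to the corresponding supremum $\beta_*$ for the kernel $\ln|y|$ on $|y|\le K$. Its radial maximizer solves $\beta_*\rho=(-\ln*\rho)_+$. By Newton's theorem its support has radius one, and there $-\beta_*\Delta\rho=2\pi\rho$. Thus $\beta_*=2\pi/j_0^2$, which completes the proof of Result 1.

## II. Local bounds

From now on we assume (9). Put $\psi=\sqrt{\mathcal I}\,u$, $\rho=|u|^2$ and $h=1/\mathcal I$. We minimize

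$$\mathcal E[u]=h\int_T|\nabla u|^2+\tfrac12Q(\rho),\qquad\int_T\rho=|T|.$$

A minimizer exists on each torus. Up to a constant phase it is positive and solves

$$-h\Delta u+Wu=\mu u,\qquad W=\beta\rho+w*\rho. \tag{S3}$$

Comparison with the plane wave gives $\mu\le2\mathcal E/|T|\le C$. We claim that every positive periodic solution with $\mu\le C$ obeys

$$\int_{|x-x_0|<1}\big(\rho+h|\nabla u|^2+\beta\rho^2\big)\le C\qquad\text{for all }x_0. \tag{S4}$$

Let $r_1=e^{-(L-b/2)/\epsilon}$. Then $w\ge c$ on $[r_1/2,3]$, and $\beta+h\ge r_1^2e^{b/\epsilon}$.

*The attraction is bounded.* Suppose that $Z\to\infty$ in (S2). At the maximum of $\rho$, Eq. (S3) gives $\beta\rho(0)\le\mu+w_-*\rho(0)$. This forces $\beta\le C\epsilon r_0^2$, and hence $h\ge\frac12r_1^2e^{b/\epsilon}$. Since $\beta\ge\beta_{\rm cr}\ge c\epsilon r_0^2$, it also forces $M\ge cZ/\epsilon$.

Let $B$ be the disc $|x|<r_1$. For $r_1\le|x|\le1$, both $W$ and $w*(\rho\mathbf 1_B)$ exceed $cM-CZ\to\infty$. The latter function is also positive for $|x|>1$. Therefore

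$$\int_B\rho W\ge Q(\rho\mathbf 1_B)\ge0.$$

The maximum principle gives $\rho\le\rho(0)e^{-c/\sqrt h}\le M$ for $\frac13\le|x|\le\frac23$. Test (S3) with $\chi^2u$, where $\chi$ falls from one to zero across this annulus. We obtain $h\int|\nabla(\chi u)|^2\le C\int_B\rho$. This contradicts the planar Sobolev bound $\int_B\rho\le Cr_1^2|\ln r_1|\int|\nabla(\chi u)|^2$. Hence $w_-*\rho\le C$.

*The mass is bounded.* Testing (S3) with $e^{-|x-x_0|}u$ now gives

$$\int e^{-|x-x_0|}\Big(\frac h2|\nabla u|^2+\beta\rho^2+\rho\,w_+*\rho\Big)\le C\int e^{-|x-x_0|}\rho .$$

Consider a unit square of mass $M\ge1$. If no disc of radius $r_1$ holds half of this mass, the pair term is at least $cM^2$. Otherwise $\int\rho^2\ge cM^2/r_1^2$. The Gagliardo–Nirenberg inequality $\int\rho^2\le CM\int(|\nabla u|^2+\rho)$ then bounds the two local terms below by $cMe^{b/\epsilon}$. In either case, squares of large mass can be absorbed into the left side. This proves (S4).

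*Reduction to points.* The same inequality and (S4) give $\int\rho^2\le Ce^{2s/\epsilon}$ on unit squares. We also have

$$\epsilon K_0(r/\sigma)\le s\mathbf 1_{r<\epsilon}+\epsilon\ln_+\!\big(e^{-s/\epsilon}/r\big)+C\epsilon|\ln\epsilon|\,e^{-r}. \tag{S5}$$

By the Cauchy–Schwarz inequality, the last two terms generate a potential that is uniformly $o(1)$.

Cut a set $\Omega\subset T$ by a grid of mesh about $\sqrt\epsilon$, and move the mass $m_i$ of each piece to one of its points. Averaging over shifts of the grid shows that, for some shift, pairs closer than $\epsilon$ but in different pieces contribute only $O(\sqrt\epsilon)$ per unit area. Since $v$ is Lipschitz and $v(0)=L$,

$$\langle\rho\mathbf 1_\Omega,\rho\mathbf 1_\Omega\rangle_w\ge\sum_{i\ne j}m_im_jv(r_{ij})+(L-s)\sum_im_i^2-o(1)|\Omega|_1. \tag{S6}$$

Here $r_{ij}$ are the distances between the points, and $|\Omega|_1$ is the area within distance one of $\Omega$.

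## III. Point filaments

Let $\Lambda$ be triangular with spacing $d$ and cell area $m=\sqrt3d^2/2$. Put $\nu_\Lambda=m\sum_\ell\delta_\ell$. Apart from standard analysis, our only input is the following computer-assisted theorem ([8], Lemma 6.2, restated in [9]).

> For every Gaussian $g_t=e^{-tr^2}$ there is a real radial Schwartz function $f_t$ with $f_t\le g_t$ and $\hat f_t\ge0$, such that $f_t=g_t$ on $\Lambda\setminus0$ and $\hat f_t=0$ at all nonzero reciprocal lattice vectors.

For a radial kernel $g$, define

$$A_g=-\sum_{\ell\neq0}\Big[g(|\ell|)+\tfrac12|\ell|g'(|\ell|)\Big],\qquad\mu_g=-\frac m2\sum_{\ell\neq0}|\ell|g'(|\ell|).$$

For a positive atomic measure $\nu=\sum m_i\delta_{x_i}$ on $T$, define

$$S_g(\nu)=\frac12\sum_{i\ne j}m_im_jg(r_{ij})+\sum_i\Big(\frac{A_g}2m_i^2-\mu_gm_i\Big)+\frac{\mu_g}2|T|.$$

This functional vanishes at $\nu_\Lambda$. So do its first variations under a uniform change of the masses and under a dilation of the points and the torus.

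At the contact points the gradients also match. Poisson summation and its derivative under dilation therefore give $f_t(0)=A_{g_t}$ and $\int f_t=\mu_{g_t}$. The linear programming argument of [7] then works with arbitrary masses:

$$\begin{aligned}2S_{g_t}&=\sum_{i\ne j}m_im_j(g_t-f_t)(r_{ij})+\langle\nu-1,\nu-1\rangle_{f_t}\\&\ge\sum_{i\ne j}m_im_j(g_t-f_t)(r_{ij})+\frac{\|f_t*\nu-\mu_{g_t}\|_2^2}{\max\hat f_t}.\end{aligned} \tag{S7}$$

In particular $S_v\ge0$, by Eq. (7).

Call a point *$\theta$-good* for a measure if that measure is within $\theta$ of some rigid copy of $\nu_\Lambda$. Closeness is tested against all functions with $|\varphi|,|\nabla\varphi|\le1$ that are supported within $1/\theta$ of the point. Other points are *$\theta$-bad*. For atomic measures with a fixed bound on the mass in unit discs, we claim

$$S_v(\nu)\ge c_\theta\,\big|\{\theta\text{-bad points}\}\big|. \tag{S8}$$

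The constant is uniform for $d$ in compact sets, since rescaling $d$ only changes the positive weight in (7).

Suppose that along a sequence $S_v$ is negligible compared with the bad area. Along a subsequence, the same holds for $S_{g_t}$ for almost every $t$. Choose a convergent sequence of distinct such values of $t$, large enough that $A_{g_t}<1$. By averaging and a diagonal choice, there are bad points around which both terms of (S7) tend to zero on every fixed disc, for each chosen $t$.

Centre at these points and take a weak limit $\nu$. As $g_t-f_t>0$ near the origin, all but $o(1)$ of the mass in any small disc sits on one atom. Thus $\nu$ is discrete. Moreover $f_t*\nu=\mu_{g_t}>0$, and $f_t=g_t$ at all pair distances. Evaluating $f_t*\nu$ at an atom gives

$$\sum_{j\ne i}m_je^{-tr_{ij}^2}=\sum_{\ell\ne0}\big[m_i+(m-m_i)\,t|\ell|^2\big]e^{-t|\ell|^2}.$$

By analyticity this holds for all $t>0$. As $t\to\infty$, the left side is asymptotic to a pure exponential, which forces $m_i=m$. The leading terms then show that every atom has exactly six neighbours at distance $d$ and none closer. Hence $\nu$ is a copy of $\nu_\Lambda$. This contradicts badness and proves (S8).

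Equation (10) reads $A_v=L-s$. We have $0\le A_{g_t}\le1$, with limit $0$ as $d\to\infty$ and, by Poisson summation, limit $1$ as $d\to0$. So $A_v$ takes every value in $(0,L)$. Two roots would give two lattices that minimize the same energy at mean density one, which (S8) excludes.

We will also need

$$v*\nu_\Lambda(x)>\mu_v\qquad\text{for all }x. \tag{S9}$$

Indeed, $g_t*\nu_\Lambda\ge f_t*\nu_\Lambda=\mu_{g_t}$. The inequality is strict for large $t$, because $x$ lies within $d/\sqrt3$ of a lattice point.

## IV. An isolated filament

Set $\tau=\beta/(\beta+h)$ and $\hbar^2=1-\tau$. Rescale $x=ay$ while preserving mass. By (S1), a narrow filament of mass $m$ has energy $\frac12m^2\epsilon\ln(a/r_0)+\epsilon\mathcal J$ up to a remainder. Here $\epsilon\ln(a/r_0)=L-s+o(1)$ and

$$\mathcal J=\mathcal K+\tfrac12\langle\rho,\rho\rangle_{\ln},\qquad\mathcal K=\hbar^2\!\int|\nabla\sqrt\rho|^2+\frac\tau2\int\rho^2.$$

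**Lemma 1.** *For each $\tau\in[0,1]$, $\mathcal J$ has a unique minimizer $\rho_*$ of mass $m$, up to translation. It is radial and nonincreasing. On perturbations of zero mass, its second variation is nonnegative and vanishes only on the span of $\partial_1\rho_*$ and $\partial_2\rho_*$. For $\tau=1$, perturbations are taken within the support of $\rho_*$.*

The case $\tau=0$ is known [14]. Our treatment of the angular modes follows [15].

*Proof.* The negative part of the logarithmic energy is at most $C\|\rho\|_2\le C\sqrt{\mathcal K}$. The positive part makes minimizing sequences tight after translation. A minimizer therefore exists, and the strict Riesz inequality makes it radial and nonincreasing. Its second variation is nonnegative by minimality.

For $\tau=1$, the Euler–Lagrange equation gives $\rho_*\propto J_0(\sqrt{2\pi}\,r)$ on $r<Y_*=j_0/\sqrt{2\pi}$. A null vector in the angular sector $n$ is proportional to $J_n(\sqrt{2\pi}\,r)$. For $n=0$ it has nonzero mass. For $n\ge1$, matching its potential to $r^{-n}$ requires $J_{n-1}(j_0)=0$, so $n=1$.

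Now let $\tau<1$. Describe a radial density by the mass $M(r)$ within radius $r$. Its potential satisfies $r\Phi'=M$. Let $\mathcal TM$ be the mass function of the minimizer of the strictly convex functional $\mathcal K+\int\Phi\rho$ at mass $m$.

The map $\mathcal T$ preserves order. To see this, take $M_1\ge M_2$, with amplitudes $u_k$ and multipliers $\lambda_k$. The function $G=\Phi_1-\lambda_1-\Phi_2+\lambda_2$ is nondecreasing, and

$$\hbar^2\nabla\!\cdot(u_2\nabla u_1-u_1\nabla u_2)=u_1u_2\big[G+\tau(u_1^2-u_2^2)\big].$$

Thus $\int u_1u_2G\le0$ on each component of $\{u_1>u_2\}$, with the opposite sign on components of $\{u_1<u_2\}$. A component of the second kind cannot lie at smaller radii than one of the first. Otherwise $G$ would vanish on both, as would the Wronskian at their ends, forcing $u_1=u_2$ there. So $u_1-u_2$ changes sign only from positive to negative, and $\mathcal TM_1\ge\mathcal TM_2$.

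Minimizers of $\mathcal J$ are fixed points of $\mathcal T$. Dilation shows that every fixed point has $2\mathcal K=\int M\,dM=m^2/2$. Given two minimizers $M_1,M_2$, iterate $\mathcal T$ from $\max(M_1,M_2)$. The iterates increase. Their potentials are uniformly confining and at most logarithmically singular, so they converge to a fixed point $M_3\ge M_1,M_2$. Then

$$\mathcal J(M_3)-\mathcal J(M_k)=-\frac12\int(M_3^2-M_k^2)\frac{dr}r\le0,$$

which forces $M_1=M_3=M_2$.

For a radial perturbation $\eta$ with mass function $M_\eta$, the second variation is $\mathcal K''(\eta)-\int M_\eta^2\,dr/r$. Its null vectors are the fixed vectors of the linearization $\mathcal T'$. This operator is symmetric on $L^2(dr/r)$, and $\mathcal T'\le1$ by minimality. The Wronskian argument, applied to the linearized equation, shows that it preserves positivity.

If $M_\eta$ is a fixed vector, then so is $|M_\eta|$, and we may assume $M_\eta\ge0$. Pairing with the dilation mode gives $\mathcal K'(\eta)=0$. Stationarity of $\mathcal J$ gives $\mathcal K'(\eta)=\int MM_\eta\,dr/r$. Hence $\eta=0$.

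In a sector $n\ge1$, the second variation is a Schrödinger operator with discrete spectrum minus a positive kernel proportional to $n^{-1}(r_</r_>)^n$. It increases strictly with $n$. For $n=1$ its lowest eigenvalue is zero, and it is simple by the Perron–Frobenius theorem. ∎

## V. Filaments of a minimizer

It suffices to prove Result 2 along sequences with $\epsilon\to0$, $s\to s_0$ and $\tau\to\tau_0$, with arbitrary tori. We pass to subsequences freely. Each torus may be replaced by a large cover, since this can only lower the minimal energy density. Let $d_0$ solve (10) at $s_0$.

*The candidate crystal.* Minimize the energy density over spacings $d\in[0.9d_0,1.1d_0]$ and over functions of mean density one that have all the symmetries of $\Lambda$. Call a positive minimizer $u_\#$, its energy density $e_\#$, and its multiplier $\mu_\#\le2e_\#$. It solves (S3), so Section II applies.

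A lattice of bumps of width $a$ gives $e_\#\le\mu_v/2+o(1)$, with $\mu_v$ evaluated at $d_0$. By (S6) and (S8), $e_\#\to\mu_v/2$ and $u_\#^2$ tends weakly to a copy of the lattice measure of spacing $d_0$. Periodicity and symmetry then imply that $d\to d_0$ and that the atoms sit at the lattice points. In particular, $d$ is an interior minimum. From here on, $\Lambda$, $m$, $A_v$ and $\mu_v$ refer to this spacing $d$.

*The profile.* Let $u$ be either $u_\#$ or a minimizer on a torus. Consider a sequence of $\theta$-good points of $\rho$ with $\theta\to0$. Place the origin at a site of the approximating lattice within $10d$ of the good point.

Choose a smooth radial partition $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|x|\le r_2/2$ and $\chi_1=0$ for $|x|\ge r_2$. Here $r_2$ is a small fixed number. Put $\rho_k=\chi_k^2\rho$. This localization costs $O(h)$ in kinetic energy.

The centroid $\bar x$ of $\rho_1$ tends to zero. The potential $v*\rho_2$ is uniformly Lipschitz. The attractive potential of $\rho_2$ is $o(1)$ on $|x|\le r_2$ by (S5), and its gradient is $o(1)$ on $|x|\le r_2/4$. Hence

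$$|w*\rho_2(x)-w*\rho_2(\bar x)|\le C|x-\bar x|,$$

with $C$ independent of $r_2$ for small $\epsilon$. The periodic images of $\rho_1$ obey the same bound.

Replace $\rho_1$ by a smooth, compactly supported radial approximation of $\rho_*$, with the same mass, centre $\bar x$ and scale $a$. Minimality gives, in scaled variables,

$$\mathcal K(\rho_1)+\frac12\iint\Big(\ln|y-y'|-\frac{Ca}\epsilon|y-y'|\Big)\rho_1(y)\rho_1(y')\le\min\mathcal J+o(1).$$

For $r_2\ll b$, concavity shows that this kernel is at least $\frac12\ln|y-y'|-o(1)$ on $1\le|y-y'|\le2r_2/a$. After a translation, $\mathcal K(\rho_1)$ and $\int\ln(2+|y|)\rho_1$ are therefore bounded. Lower semicontinuity and Lemma 1 give

$$\rho_1\to\rho_*\quad\text{in }L^1\cap L^2. \tag{S10}$$

Strong convergence follows from Rellich's theorem if $\tau_0<1$, and from convergence of the $L^2$ norms if $\tau_0=1$.

Fix a smooth radial bump $\zeta(y)$ that decreases strictly on its support. We define the *centre* of the filament as a maximum point of $\zeta*\rho_1$, and measure $y$ from there. Then (S10) still holds, and $\int\rho\,\nabla\zeta=0$. For $u_\#$ we use the lattice point, which has both properties by symmetry.

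*Decay.* In scaled variables, Eq. (S3) reads

$$-\hbar^2\Delta u+(\tau u^2+U)u=0,\qquad U=(w*\rho-\mu)/\epsilon.$$

For $|ay|\le r_2/8$ we have

$$U(y)-U(0)=\ln*\rho_1(y)-\ln*\rho_1(0)+O(a|y|/\epsilon).$$

This difference converges locally uniformly, by (S10). Testing the equation with a fixed function shows that $U(0)$ converges too. The limit of $U$ is the potential in the Euler–Lagrange equation of $\rho_*$.

Evaluating $w*\rho$ at the centre now gives $\mu=\mu_v+o(1)$. In particular $\mu_\#=\mu_v+o(1)$. At fixed distances from the lattice, (S5) and (S9) give $\epsilon U\ge c$. Using $\ln(1/a)\le C/\epsilon$ and the bounded logarithmic moment, we obtain

$$U\ge c\ln(2+|y|)-C\qquad(|ay|\le0.8d).$$

The subsolution estimate on discs of radius $\hbar$ gives $u\le C/\hbar$. The maximum principle, applied where $U\ge c$, then yields

$$u(y)\le C\hbar^{-1}e^{-c(|y|-Y)/\hbar}\qquad(Y\le|y|\le0.7d/a) \tag{S11}$$

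for some fixed $Y$. If $\tau_0=1$, any $Y>Y_*$ is allowed, since the limiting potential is $m\ln(|y|/Y_*)$ outside the filament.

We call $0.3d\le|ay|\le0.7d$ the *dark zone*. We write $\omega$ for any bound of the form $e^{-c/(a\hbar)}$. By (S11) and elliptic estimates, $u$ and its first two derivatives are $O(\omega)$ there.

*Stiffness of the profile.* Let $\mathcal V$ be the Voronoi cell of the centre, which is a nearly regular hexagon. Let $\bar u$ be a copy of $u_\#$ with the same centre, and let $\bar U$ be its scaled potential. On $\mathcal V$, in scaled variables, put $\xi=u-\bar u$ and $\eta=u^2-\bar u^2$. Define

$$\mathsf q=\int_{\mathcal V}\hbar^2|\nabla\xi|^2+(\tau\bar u^2+\bar U)\xi^2,\qquad\|\eta\|_*=\int_{\mathcal V}(1+|y|)|\eta|+e^{-1/\hbar}\|\xi\|_{H^1}.$$

The kernel $k(y)=w(ay)/\epsilon-\ln(a/r_0)$ tends locally to $\ln|y|$. It is bounded by $C(1+|\ln|y||)$ at distances that occur in the cell. We claim

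$$\mathsf q+\frac\tau2\|\eta\|_2^2+\frac12\langle\eta,\eta\rangle_k+C\Big(\int\eta\Big)^2\ge c\|\eta\|_*^2. \tag{S12}$$

Suppose this fails along a sequence with $C\to\infty$ and $c\to0$. The condition $\int\eta\nabla\zeta=0$ will exclude the translation modes, because $\int\partial_1\rho_*\,\partial_1\zeta>0$.

If $\tau_0<1$, put $X^2=\int\hbar^2|\nabla\xi|^2+(1+\bar U_+)\xi^2$. Equation (S11) gives $\|\eta\|_*\le CX$. Since $\bar U$ is confining, $\xi/X$ converges strongly in $L^2$ to some $\xi_*$. Then $\eta/X\to2\sqrt{\rho_*}\,\xi_*$, with exponential weights.

This limit has zero mass, is centred, and has nonpositive second variation. Lemma 1 gives $\xi_*=0$. But then $\mathsf q/X^2\to1$ and the logarithmic term is $o(X^2)$, a contradiction.

If $\tau_0=1$, put $X^2=\mathsf q_++\|\eta\|_2^2$. At the maximum of $\bar u$ we have $\tau\bar u^2\le-\bar U\le C$. Harnack's inequality on chains of discs of radius $\hbar$, together with (S10), gives $\bar u\ge c_\delta e^{-C\delta/\hbar}$ on $|y|\le Y_*+\delta$. There $|\xi|\le|\eta|/\bar u$, while outside $\bar U\ge c_\delta$. As $\delta>0$ is arbitrary,

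$$\|\xi\|_{H^1}\le e^{o(1)/\hbar}X. \tag{S13}$$

The form $\mathsf q$ is nonnegative on functions that vanish on $\partial\mathcal V$, because $\bar u$ is a positive zero mode. If its lowest Neumann eigenvalue is negative, the normalized eigenfunction has mass $O(\epsilon)$ in the dark zone. By the comparison used for (S11), it is $O(\omega)$ on $0.35d\le|ay|\le0.45d$. Cutting it off there shows that $\mathsf q\ge-\omega\|\xi\|_2^2=-o(X^2)$.

By (S11) and (S13), the part of $\eta$ outside $|y|\le Y_*+\delta$ is $o(X)$, both in $L^2$ and in weighted $L^1$. Thus $\|\eta\|_*\le CX$, and $\eta/X$ has a weak limit within the support of $\rho_*$. The logarithmic term converges by compactness. Lemma 1 again makes the limit zero. The left side of (S12) is then at least $[\frac12-o(1)]X^2$, a contradiction.

The sequences of good points were arbitrary. Consequently the centres exist, and (S11) and (S12) hold with fixed constants, for every sufficiently small fixed $\theta$ and all small $\epsilon$. The masses and cells approach those of the lattice as $\theta,\epsilon\to0$.

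## VI. Cost of defects and distortions

Let $u$ minimize $\mathcal E$ on a torus. Call a filament *regular* if its centre $x_i$ lies within $d$ of a $\theta$-good point. The cells $\mathcal V_i$ of the regular filaments cover the good set. Let $\Omega$ be the rest of the torus, and let $N$ be the area within distance one of the bad set.

Form an atomic measure $\nu$ by moving the mass $m_i$ of each regular cell to its centre, and by treating $\Omega$ as in (S6). By (S11), $\nu-\rho$ tends weakly to zero, uniformly in position. Every point within distance one of a $\theta$-bad point of $\rho$ is therefore $\theta/2$-bad for $\nu$. Equation (S8) gives

$$S_v(\nu)\ge c_\theta N. \tag{S14}$$

We measure the total disorder by

$$\mathcal D=N+\sum_{i}(m_i-m)^2+\sum_{\rm bonds}(r_{ij}-d)^2,$$

where the sums run over regular sites and the nearest-neighbour bonds between them. The next lemma expresses small corrections through bond lengths, in the spirit of [6].

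**Lemma 2.** *Let $P_i=\sum_jp_{ij}$, summed over regular sites. Suppose $p_{ij}$ is a function of $m_i$, $m_j$ and the positions of $i$, $j$ and their neighbours, with one function for $j=i$ and another for $j\ne i$. Assume that these functions are invariant under rigid motions, and that $P_i=0$ on $\nu_\Lambda$.*

*(a) If $\|p_{ij}\|_{C^1}\le\kappa e^{-r_{ij}/2}$, then $|P_i|\le\kappa\Gamma_i$. The numbers $\Gamma_i$ depend only on the configuration, and $\sum\Gamma_i^2\le C\mathcal D$.*

*(b) Suppose the same bound holds for second derivatives. Suppose also that $P_i$ is stationary at $\nu_\Lambda$ under dilation and under a uniform change of mass. Then $|\sum_iP_i|\le C\kappa\mathcal D$.*

*Proof.* Use a smooth partition of unity in $r_{ij}$ to write $P_i=\sum_{n\ge n_0}P_{i,n}$, with a large fixed $n_0$. The part $P_{i,n}$ has range $n$, and its terms have norm $O(\kappa e^{-n/2})$. Let $P_n^0$ be its lattice value. Let $\mathcal D_i(n)$ be the part of $\mathcal D$ within $4n$ of $x_i$.

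Suppose first that $\mathcal D_i(n)\le cn^{-6}$. Fix $x_i$ and the direction of one of its bonds. Chains of $O(n)$ triangles then identify the sites within $2n$ with lattice points, with errors much smaller than $d$. Their positions are smooth functions of the bond lengths, with first and second derivatives bounded by powers of $n$. Hence

$$|P_{i,n}-P_n^0|\le\kappa n^Ce^{-n/2}\mathcal D_i(n)^{1/2}.$$

For larger $\mathcal D_i(n)$, the same estimate follows from the bound on the terms. Since $\sum_i\mathcal D_i(n)\le Cn^2\mathcal D$, this proves (a).

For (b), expand in the bond lengths $r_e$ and the masses:

$$P_{i,n}=P_n^0+\sum_ec_{n,e}(r_e-d)+\sum_kc'_{n,k}(m_k-m)+O\big(\kappa n^Ce^{-n/2}\mathcal D_i(n)\big).$$

Average over the six choices of initial bond, and sum over $i$. Away from sites where the identification fails, each bond receives the coefficient $\frac13\sum_ec_{n,e}$ and each mass receives $\sum_kc'_{n,k}$. There are at most $n^C\mathcal D$ such sites, so the total error is $O(\kappa n^Ce^{-n/2}\mathcal D)$. On summing over $n$, the constant and both coefficients vanish by hypothesis. ∎

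We now strengthen (S14) to

$$S_v(\nu)\ge c\,\mathcal D. \tag{S15}$$

Use units with $d=1$. Split $g_t$ smoothly into a near part supported in $r\le1.5$ and a far part supported in $r\ge1.3$. Lemma 2(b) applies to the far part of $S_{g_t}$, with $|\mathcal V_i|$ as the area assigned to site $i$. It bounds that part by $Ct^2e^{-1.69t}\mathcal D+CN$.

Up to $O(N)$, the near part is a sum over triangles $\triangle$ of regular sites. Write $m_i=m(1+\phi_i)$ and $r_{ij}^2=1+z_{ij}$. Each triangle contributes $m^2e^{-t}$ times

$$\frac12\sum_{\rm edges}(1+\phi_i)(1+\phi_j)e^{-tz_{ij}}+\sum_{\rm vertices}\Big[\frac{t-1}2(1+\phi_i)^2-t(1+\phi_i)\Big]+\frac{3t|\triangle|}m .$$

Since $|\triangle|=\frac m2[1+\frac13\sum z_{ij}+O(|z|^2)]$, the constant and linear terms cancel. The quadratic part is

$$\frac{t^2}4|z|^2+\frac t2|\phi|^2+O\big(t|z|^2+t|z||\phi|+|\phi|^2\big).$$

For large $t$ it exceeds $|z|^2+|\phi|^2$, so the near part dominates the far part.

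Fix a large $t_0$, and then fix $\theta$ so small that the cubic terms are negligible for $t_0\le t\le2t_0$. For these $t$ we have $S_{g_t}\ge c\mathcal D-CN$, and for all others $S_{g_t}\ge0$. Thus $S_v\ge c\mathcal D-CN$. A convex combination with (S14) gives (S15).

## VII. Exact periodicity

At mean density one, the excess energy over the crystal is

$$\mathcal F[u]=\mathcal E[u]-\mu_\#\int\rho+(\mu_\#-e_\#)|T|.$$

We compare it with $S_v(\nu)$. The differences $\mu_\#-\mu_v$, $e_\#-\mu_v/2$ and $A_v-(L-s)$ all tend to zero. By (S5), (S6) and (S11), the terms of $\mathcal F-S_v$ that involve $\Omega$ are at least $-o(1)N$.

On each regular cell, place a copy $\bar u_i$ of $u_\#$ centred at $x_i$. Choose its orientation $\vartheta_i$ so that $6\vartheta_i$ is the argument of $\sum_je^{6{\rm i}\arg(x_j-x_i)}$, summed over the six neighbours. Define $\xi_i$ and $\eta_i$ as before, now in unscaled variables. Put

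$$\bar\rho_i=\bar u_i^2\mathbf 1_{\mathcal V_i},\qquad\bar m_i=\int\bar\rho_i,\qquad\delta m_i=m_i-\bar m_i.$$

Lemma 2(a) gives $|\bar m_i-m|\le\omega\Gamma_i$, so $\sum\delta m_i^2\le C\mathcal D$.

Expand about these copies and use Eq. (S3) for $\bar u_i$, whose potential we call $\bar W_i$. The regular part of $\mathcal F-S_v$ is exactly

$$\sum_i\big(P_i+E^{(1)}_i+E^{(2)}_i\big)+\frac12\sum_{i\ne j}E_{ij}.$$

Here $\sum P_i$ is the same difference evaluated on the copies $\bar u_i$ and their masses $\bar m_i$. The other terms are

$$\begin{aligned}
E^{(1)}_i&=\int\eta_i\Psi_i+2h\oint_{\partial\mathcal V_i}\xi_i\,\partial_n\bar u_i,\\
E^{(2)}_i&=\int_{\mathcal V_i}\Big[h|\nabla\xi_i|^2+(\bar W_i-\mu_\#)\xi_i^2+\frac\beta2\eta_i^2\Big]+\frac12\langle\eta_i,\eta_i\rangle_w-\frac{A_v}2\delta m_i^2,\\
E_{ij}&=\langle\eta_i,\eta_j\rangle_w-v(r_{ij})\,\delta m_i\,\delta m_j,
\end{aligned}$$

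with

$$\Psi_i=w*\Big(\sum_j\bar\rho_j-\bar u_i^2\Big)-\Big(A_v\bar m_i+\sum_{j\ne i}\bar m_jv(r_{ij})-\mu_v\Big).$$

*The copies.* Split each $\bar\rho_i$ smoothly into a core within $0.4d$ of its centre and a dark remainder. The cores move rigidly and have first moments $O(a)$. At their mutual distances, $w-v$ and its derivatives are $O(\epsilon e^{-r})$.

Every term with a dark factor is $O(\omega e^{-r_{ij}/2})$, together with its first two derivatives in the positions. The singularity of $w$ does not affect this bound. Moving an edge produces line densities, whose mutual logarithmic energy is finite, and the potential of a bounded density is $C^1$.

The on-site term depends on the positions only through dark terms and through $(\mu_\#-e_\#-\mu_v/2)|\mathcal V_i|$. On the perfect lattice $P_i=0$, so the value of the on-site term is also $o(1)$.

Next, dilate the perfect lattice. By mirror symmetry the copies join continuously to form an admissible periodic function. Renormalizing its mass changes $\mathcal F$ only at second order, by (S3). Since $d$ is an interior minimum, $\mathcal F$ is stationary under this dilation. So is $S_v$. Lemma 2(b) therefore gives

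$$\Big|\sum_iP_i\Big|\le o(1)\,\mathcal D.$$

*The linear terms.* Fix a point $x$ in the frame of site $i$. Then $\Psi_i(x)$ vanishes on the perfect lattice. By the same splitting, Lemma 2(a) applies with $\kappa=C(|x-x_i|+\epsilon)$.

The normal derivative of $u_\#$ vanishes on the edges of its own cell, which are mirror lines. Hence $\partial_n\bar u_i=O(\omega\Gamma_i)$ on $\partial\mathcal V_i$. The trace inequality and $a\ll\epsilon$ give

$$|E^{(1)}_i|\le C\epsilon\,\Gamma_i\|\eta_i\|_*.$$

*The quadratic terms.* Equation (S12) and $\epsilon\ln(a/r_0)=A_v+o(1)$ give

$$E^{(2)}_i\ge c\epsilon\|\eta_i\|_*^2-o(1)\,\delta m_i^2.$$

Expanding the kernel about the two centres, and using (S11) in the dark zones, gives

$$|E_{ij}|\le Ce^{-r_{ij}/2}\big(\epsilon|\delta m_i\,\delta m_j|+a\|\eta_i\|_*\|\eta_j\|_*\big).$$

We add these estimates, absorb the mixed terms by Young's inequality, and use (S15). For small $\epsilon$, independently of the torus,

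$$\mathcal F[u]\ge c\,\mathcal D+c\,\epsilon\sum_i\|\eta_i\|_*^2\ge0 .$$

No field therefore has lower energy density than $u_\#$.

If equality holds, there are no bad points and every bond has length $d$. The centres then form a single copy of $\Lambda$. Every $\eta_i$ vanishes as well, so $u$ is the corresponding copy of $u_\#$. Together with the limits of $d$ and $e_\#$ found in Section V, this proves Result 2 with $\psi_\#=\sqrt{\mathcal I}\,u_\#$. ∎
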